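\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Metropolis--Hastings Averages Beyond the Monte Carlo Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the plain average of a function $F$ along one Metropolis--Hastings chain with target $\pi$. We prove that its error can be made of smaller order than $n^{-1/2}$ by replacing the i.i.d.\ uniform inputs with a random sequence that depends on neither $\pi$ nor $F$. For every independent Metropolis sampler with bounded weights, and under a moment condition on $F$, the asymptotic variance becomes zero. Under a mild smoothness condition in dimension $d$, the mean squared error is $O(n^{-1-\delta})$ for every $\delta<1/(4d+7)$, however poor the proposal; an exponent of order $1/d$ is the best possible. The results extend to other chains whose copies merge under common inputs, including random walk Metropolis and Metropolis-adjusted Langevin chains with a suitable generator for the Gaussian proposal. On finite state spaces we obtain the optimal rate $n^{-2+o(1)}$. A second, explicit sequence requires no extra computation and gives a polynomial gain in mean absolute error, with an exponent that depends on the chain. Without a condition such as merging, no input sequence can guarantee any gain.

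\smallskip
\noindent\textbf{MSC2020 subject classifications:} Primary 65C05, 65C40; secondary 60J22, 11K45.
\end{abstract}

\section{Introduction}

\subsection{The general problem}
Let $\pi$ be a probability distribution on $\X$ and let $F:\X\to\R$. A Markov chain Monte Carlo (MCMC) algorithm starts at $X_0=x_0$ and computes
\begin{equation}\label{chain}
X_i=\Phi(X_{i-1},u_i),\qquad \mu_n=\frac1n\sum_{i=1}^nF(X_i),
\end{equation}
where $\Phi$ is a measurable update function and the \emph{inputs} $u_i$ are uniform on $[0,1)^s$. We write $e_n=\mu_n-\E_\pi[F]$. When the inputs are independent, $e_n$ is of order $n^{-1/2}$, and its variance is usually larger than under i.i.d.\ sampling from $\pi$.

Liu, Dellaportas and Titsias \cite{LDT} showed that this comparison can be reversed for the independent Metropolis sampler. Their control variate estimator has smaller asymptotic variance than i.i.d.\ sampling if the weight $\pi/q$ is bounded, the proposal $q$ is close to $\pi$ in KL divergence, and $\E_q[F]$ is known. For a fixed proposal the gain is a constant factor. We ask whether a Metropolis--Hastings chain can outperform i.i.d.\ sampling without a good proposal or known expectations, and whether it can do so in the rate of convergence.

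This is also the rate problem of Markov chain quasi-Monte Carlo (MCQMC), in which the inputs in \eqref{chain} are replaced by more evenly spread numbers. Consistency of that method is established \cite{OT,CDO}. Faster rates have been observed for two decades, but have been proved only under strong assumptions; see \cite[Section 9.2]{Owen}. To our knowledge, no such rate is known for a chain with accept--reject steps when the inputs are chosen without knowledge of the target.

\subsection{Outline of the method}
If copies of the chain merge when given the same inputs, then $F(X_i)$ is essentially a function of a short window of inputs. A polynomial gain requires windows of length at least of order $\log n$. The function is also discontinuous, so the standard quasi-Monte Carlo bounds give nothing.

We use two properties of the chain instead. First, an accept--reject decision is usually settled by a few binary digits of two inputs: the current one, and the one that produced the current state. Hence $T$ steps can be simulated by reading $O(T)$ digits. This gives a polynomial gain for a very simple input sequence, with an exponent that depends on the mixing time.

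Second, the same rule is applied at every step. All but a small fraction of the decisions can therefore be taken from one finite table, and digits need to be read only at the remaining steps. There are so few tables that a single input sequence can be balanced for all of them at once. This removes the mixing time from the exponent.

\subsection{Related work}
Chentsov \cite{Ch} proved consistency for finite chains driven by completely uniformly distributed sequences, and Liao \cite{Liao} proposed randomly permuted quasi-Monte Carlo points. Owen and Tribble \cite{OT} and Chen, Dick and Owen \cite{CDO} proved consistency for Metropolis--Hastings algorithms on finite and continuous spaces. Chen \cite{Chen} obtained a faster rate for smooth contracting updates, and Liu \cite{Liu} treated the unadjusted Langevin algorithm. Dick, Rudolf and Zhu \cite{DRZ} showed that inputs with discrepancy about $n^{-1/2}$ exist, and about $n^{-1}$ if the update can be steered to any point. Their inputs are chosen for the given chain.

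Another line of research lets the inputs depend on the states. Array-RQMC \cite{LLT} and sequential quasi-Monte Carlo \cite{GC} sort a population of chains at every step, and Du, Dick, Pan and Zhu \cite{DDPZ} recently derived Array-RQMC rates for Metropolis--Hastings at a fixed time horizon. Rotor walks \cite{HP} keep a separate stream for each state of a discrete chain. We use one chain and one sequence, generated before the target is known.

Several of our tools are borrowed. Our explicit sequence interleaves copies of the random Weyl sampling of Sugita and Takanobu \cite{ST}, whose error for a fixed integrand is $o(n^{-1/2})$ in probability. Medians of randomised rules were studied in \cite{GL,PO}. The Fourier sparsity of decision trees goes back to \cite{KM}. Repeated halving by balanced random signs appears in \cite{DM,BJ}, and we take the signs from \cite{BDGL}. Merging under common inputs underlies coupling from the past \cite{PW}, and our Gaussian generator is a variant of the multishift coupler of Wilson \cite{Wil}.

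\subsection{Outline of the paper}
Section~\ref{sec:gen} introduces the two input sequences and states the general theorems. Section~\ref{sec:mh} applies them to Metropolis--Hastings algorithms. Section~\ref{sec:other} compares with other estimators, and Section~\ref{sec:disc} describes what remains open. All proofs are in the Supplementary Material that follows the references.

\section{Input sequences for merging chains}\label{sec:gen}

\subsection{Two new input sequences}
For large $n$, set
\[
\ell=\lceil(\log\log n)^{1/3}\rceil,\qquad L=\lceil \ell\log n\rceil .
\]
Write each index $i\le n$ as $i=2Lb+r$ with $b\geq0$ and $1\le r\le 2L$, and call $r$ the \emph{class} of $i$.

The \emph{Weyl sequence} is
\[
u_{2Lb+r}=\Delta_r+b\,z_r \pmod 1,
\]
where $\Delta_1,z_1,\dots,\Delta_{2L},z_{2L}$ are independent and uniform on $[0,1)^s$. It costs one addition per coordinate. Rare bad choices of the $z_r$ dominate its variance, so we also consider the median $\tilde\mu_n$ of five independent copies of $\mu_n$. We put $\tilde e_n=\tilde\mu_n-\E_\pi[F]$.

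The \emph{balanced sequence} is generated one class at a time. Each position receives many independent uniform candidates. These are halved repeatedly, in such a way that the frequencies of a fixed family of patterns stay close to their expectations. Section~\ref{sec:bal} gives the definition. The laws of both sequences depend only on $n$ and $s$.

\subsection{Theoretical justifications}
For $t\ge j$, let $X^{(j)}_t$ be the state at time $t$ of the chain that starts from $x_0$ at time $j$ and uses $u_{j+1},\dots,u_t$. Thus $X_t=X_t^{(0)}$.

\begin{assumption}[A1]
Under i.i.d.\ inputs, the law of $X_t$ converges to $\pi$ in total variation, and $\Pr(X_t^{(0)}\neq X_t^{(1)})\le C\rho^t$ for some $C<\infty$, $\rho<1$ and all $t\geq1$.
\end{assumption}

\begin{assumption}[A2]
There is $H\in L^4([0,1)^s)$ such that $|F(X_t)|\le H(u_1)+\dots+H(u_t)$ for all $t\ge1$ and all inputs.
\end{assumption}

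Every bounded $F$ satisfies (A2). The first result needs no smoothness.

\begin{theorem}[Proof in Section~\ref{pf1}]\label{thm:zero}
Assume (A1) and (A2).
\begin{enumerate}
\item (Weyl) $\sqrt n\,\E|e_n|\to0$ and $n\,\E[\tilde e_n^2]\to0$. Moreover, $n\,\E[e_n^2]$ differs by $o(1)$ from its value under i.i.d.\ inputs.
\item (Balanced) $n\,\E[e_n^2]\to0$.
\end{enumerate}
\end{theorem}

For a rate, decisions must be insensitive to small perturbations most of the time. Let $\theta:\X\to\R^k$ be a summary of the state, and let $|\cdot|$ be the maximum norm. Call a pair $(x,u)$ \emph{$j$-stable} if one of the following holds on the whole set $\{(x',u'):|\theta(x')-\theta(x)|\le2^{-j},\ |u'-u|\le2^{-j}\}$:
\begin{enumerate}
\item[(a)] $\Phi(x',u')=x'$;
\item[(b)] $\Phi(x',u')=y(u')$, for a map $y$ such that $\theta\circ y$ and $F\circ y$ are $2^j$-Lipschitz.
\end{enumerate}
A $j$-stable pair is also $(j+1)$-stable.

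\begin{assumption}[A3]
The function $H$ has moments of all orders. There are $a\in(0,1]$ and $C<\infty$ such that, for every $j\geq1$, the pairs that are not $j$-stable lie in a measurable set $N_j$ with $\sup_x\mathrm{Leb}\{u:(x,u)\in N_j\}\le C2^{-aj}$.
\end{assumption}

Our main result is the following.

\begin{theorem}[Proof in Section~\ref{pf2}]\label{thm:rate}
Assume (A1)--(A3).
\begin{enumerate}
\item (Weyl) For some $\delta>0$, $\E|e_n|=O(n^{-(1+\delta)/2})$ and $\E[\tilde e_n^2]=O(n^{-1-\delta})$.
\item (Balanced) If $\theta$ takes values in $[0,1]^k$, then
\[
\E[e_n^2]=O(n^{-1-\delta})\qquad\text{for every }\ \delta<\frac{a}{4s+2k+1}.
\]
\end{enumerate}
\end{theorem}

The exponent in part 2 does not involve $\rho$, so slow mixing affects only the constant. That constant depends on the chain and on $F$ only through the constants in (A1) and (A3) and the moments of $H$. On finite state spaces we obtain the exact exponent.

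\begin{theorem}[Proof in Section~\ref{pf3}]\label{thm:finite}
Let $\X$ be finite and assume (A1). Suppose that $\Phi(x,u)$ depends on $u$ only through comparisons of its coordinates with finitely many real thresholds. Then the balanced sequence gives $\E[e_n^2]\le n^{-2+o(1)}$ for every $F$.
\end{theorem}

The threshold condition holds for every finite Metropolis--Hastings algorithm whose proposals are drawn by inversion. The next statement shows the limits of what any input sequence can do.

\begin{proposition}[Proof in Section~\ref{pf4}]\label{prop:lim}
For each $n$, let $(u_1,\dots,u_n)$ have an arbitrary law.
\begin{enumerate}
\item Let $\Phi(x,u)=x+u+c \pmod 1$ and let $F$ be the complex exponential of period one. Under i.i.d.\ inputs the states are i.i.d.\ uniform and $\E|e_n|^2=1/n$. Under the given inputs, $\E|e_n|^2\ge1/n$ for some $c\in[0,1)$.
\item For the independent Metropolis sampler with $q=\pi$ uniform on $[0,1)^d$, the supremum of $\E[e_n^2]$ over the unit ball of $C^1$ is at least $c_d\,n^{-1-2/d}$, where $c_d>0$.
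\item If $F$ is an indicator and $0<\E_\pi[F]<1$, then $\limsup_n n^2\,\E[e_n^2]>0$.
\end{enumerate}
\end{proposition}

By part 1, perfect mixing and a smooth update do not guarantee any gain. The merging condition in (A1) is a property of the update function, and it cannot be replaced by a property of the transition kernel.

\section{Metropolis--Hastings algorithms}\label{sec:mh}

\subsection{Independent Metropolis}
Let $Q$ map the uniform law on $[0,1)^d$ to the proposal $q$, and put $w=\pi/q$. We use the standard implementation. The input is $u=(v,U)\in[0,1)^{d+1}$, and the chain moves from $x$ to $Q(v)$ if $Uw(x)\le w(Q(v))$. Let $\partial(v)$ be the distance from $v$ to the boundary of the cube.

\begin{corollary}[Proof in Section~\ref{pf5}]\label{cor:im}
Let $w^\star=\sup w<\infty$ and $w(x_0)>0$.
\begin{enumerate}
\item If $\E_q[F^4]<\infty$, then Theorem~\ref{thm:zero} applies.
\item Suppose that $\log w\circ Q$ and $F\circ Q$ are $C^1$ on $(0,1)^d$, with gradients of size $O(\partial(v)^{-1-\epsilon})$ for every $\epsilon>0$. Then both parts of Theorem~\ref{thm:rate} apply, and the balanced sequence gives
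\[
\E[e_n^2]=O(n^{-1-\delta})\qquad\text{for every }\ \delta<\frac1{4d+7}.
\]
\end{enumerate}
\end{corollary}

The hypotheses of part 1 follow from the standing assumptions of \cite{LDT}. Neither a small KL divergence nor the value of $\E_q[F]$ is needed. The condition in part 2 holds whenever $q$ is Gaussian, generated by inversion, and $\log\pi$ and $F$ are $C^1$ with gradients of polynomial growth. Indeed, $|Q(v)|$ then grows at most logarithmically in $1/\partial(v)$, and $|\nabla Q(v)|=O(1/\partial(v))$.

For specific targets, the Weyl sequence can do much better than our general bound. If $q$ is uniform on $[0,1)$, $\pi$ is uniform on $[0,1/2)$ and $F$ has bounded variation, then $\E|e_n|\le n^{-2/3+o(1)}$; see Section~\ref{pf5}.

\subsection{Gaussian proposals}
Consider a Metropolis--Hastings kernel $P$ with proposal $\mathcal N(m(x),I_d)$, where $m$ is Lipschitz. After a linear change of variables, this includes random walk Metropolis, the preconditioned Crank--Nicolson algorithm, and the Metropolis-adjusted Langevin algorithm for a target with Lipschitz score.

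We generate the proposal so that nearby states propose the same point. Fix $M>0$. For each coordinate $i$, use three input coordinates to obtain, by inversion, a uniform $v_i$, a standard normal $Z_i$ and a standard exponential $E_i$. Set
\begin{equation}\label{gen}
\begin{aligned}
W_i&=2(Z_i^2+2E_i)^{1/2},\\
A_i&=\text{the point of } M(v_i+\Z)\text{ nearest to } m_i(x),\\
Y_i&=\text{the point of } A_i+Z_i+W_i\Z\text{ nearest to } m_i(x).
\end{aligned}
\end{equation}
Given $W_i$, the variable $Z_i$ is uniform on $(-W_i/2,W_i/2)$. Given $(v_i,W_i)$, the same is therefore true of $Y_i-m_i(x)$, and so $Y\sim\mathcal N(m(x),I_d)$. One further uniform $U$ decides acceptance, giving $s=3d+1$. The transition kernel and the number of target evaluations are those of the usual algorithm.

\begin{corollary}[Proof in Section~\ref{pf6}]\label{cor:mh}
Let $\X$ be $\R^d$ or a bounded open convex set, and let $\log\pi$ be bounded on bounded subsets of $\X$. Suppose that $PV\le\lambda V+b$ for some $\lambda\in[0,1)$, $b>0$ and a finite function $V\ge1$ with bounded sublevel sets. For all sufficiently large $M$, the following hold.
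\begin{enumerate}
\item Theorem~\ref{thm:zero} applies to every bounded measurable $F$.
\item If $\X=\R^d$, $m(x)=x$, and $\nabla\log\pi$ and $F$ are Lipschitz, then Theorem~\ref{thm:rate}(1) applies.
\item If $\X$ is bounded and $\log\pi$ and $F$ are Lipschitz, then both parts of Theorem~\ref{thm:rate} apply. The balanced sequence gives $\E[e_n^2]=O(n^{-1-1/(80d)})$.
\end{enumerate}
\end{corollary}

For bounded $\X$, the drift condition holds with $V\equiv1$. For random walk Metropolis, it holds for all strongly log-concave targets with Lipschitz score \cite{JH}. Part 2 thus covers Bayesian logistic regression with a Gaussian prior.

\section{Connection with other estimators}\label{sec:other}

\subsection{Connection with control variates}
The estimator of \cite{LDT} averages $\E_q[F]+\{1-\alpha(x,y)\}\{F(x)-F(y)\}$ over states $x$ and proposals $y$, where $\alpha$ is the acceptance probability. This is a function of the chain $(X_{i-1},u_i)$, which inherits (A1) and (A2) under the hypotheses of Corollary~\ref{cor:im}(1). The two methods can therefore be combined. With Weyl inputs the control variate estimator keeps its asymptotic variance, while its mean absolute error becomes $o(n^{-1/2})$.

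\subsection{Connection with importance sampling}
Given an independent proposal, one can also drop the chain and apply quasi-Monte Carlo to importance sampling. For smooth problems this may well be more accurate. Our results show that the accept--reject chain itself escapes the rate $n^{-1/2}$. They also apply to local algorithms, for which no global proposal is available.

\section{Discussion}\label{sec:disc}
For merging chains, the Monte Carlo rate can be improved by inputs that use no information about the target. Several questions remain. The balanced sequence is a finite construction that needs no target evaluations, but it is too expensive to recommend in its present form. A cheap sequence with a target-independent exponent would be valuable. For independent Metropolis, the best exponent is only located between $1/(4d+7)$ and $2/d$. Our theorems do not cover the additive implementation $Y=x+Z$ of random walk Metropolis, or the small full-period generators used in most MCQMC experiments. Finally, the results are asymptotic, and we make no claim about the sample size at which the gain appears.

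\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\LARGE Supplementary Material}\end{center}

\section{Proofs of the results in the main paper}

\subsection{Preliminary lemmas}
Throughout, $n$ is large, and constants $C$ do not depend on $n$. The \emph{window} ending at time $i$ is $\mathbf u_i=(u_{i-L+1},\dots,u_i)$. For $f\in L^2([0,1)^{sL})$, put
\[
S(f)=\sum_{i=L}^n\Big\{f(\mathbf u_i)-\int f\Big\},
\]
and let $\mathcal V(f)$ be the variance of $S(f)$ under i.i.d.\ inputs. Then $\mathcal V^{1/2}$ is a seminorm. If $f$ depends only on the last $t$ inputs, summands at distance $t$ or more are independent, so
\begin{equation}\label{vbound}
\mathcal V(f)\le 2tn\|f\|_2^2 .
\end{equation}

Call an input sequence \emph{staged} if each $u_i$ is uniform conditionally on all inputs of smaller class. The i.i.d.\ and Weyl sequences are staged. Any $2L$ consecutive terms of a staged sequence are i.i.d.\ uniform, because their classes are distinct.

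Let $f_t$ be the value of $F$ after $t$ steps from $x_0$, regarded as a function of the last $t$ inputs.

\begin{lemma}\label{lem:red}
Assume (A1) and (A2). Then $\|f_t-f_{t-1}\|_2\le Ct\rho^{t/4}$ for $t\ge2$. For every staged sequence, $\|ne_n-S(f_L)\|_2=O(L^2)$.
\end{lemma}

\begin{proof}
The difference $f_t-f_{t-1}$ has $L^4$ norm $O(t)$ and vanishes outside a set of measure $C\rho^t$. H\"older's inequality gives the first claim. Hence $f_t$ converges in $L^2$, and by (A1) the limit has the law of $F$ under $\pi$. It follows that $\int f_L-\E_\pi[F]=O(L\rho^{L/4})=o(1/n)$.

Consider the event that $X^{(j)}_{j+L}=X^{(j+1)}_{j+L}$ for all $0\le j\le n-L$. Each equality involves a single window, so the event fails with probability at most $Cn\rho^L$. On the event,
\[
X_i=X_i^{(0)}=X_i^{(1)}=\dots=X_i^{(i-L)}\qquad(L\le i\le n),
\]
and so $F(X_i)=f_L(\mathbf u_i)$. Both $ne_n$ and $S(f_L)$ have $L^4$ norm $O(n^2)$ by (A2). The failure event thus contributes $O(n^2(n\rho^L)^{1/4})=o(1)$. The terms with $i<L$ contribute $O(L^2)$.
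\end{proof}

We next decompose $S(f)$ by classes. Let $t$ be an index of class $r$. For each window containing $t$, integrate $f$ over the inputs of class greater than $r$, and subtract its integral over the inputs of class at least $r$. Let $G_tf$ be the sum of these differences over the windows containing $t$. Telescoping within each window gives $S(f)=\sum_tG_tf$.

The function $G_tf$ depends only on $u_t$ and on inputs of smaller class, and it integrates to zero in $u_t$. It involves fewer than $2L$ consecutive inputs, so its law is the same for all staged sequences. For every staged sequence we therefore have
\begin{equation}\label{stage}
\E[S(f)^2]=\sum_{r=1}^{2L}\E\Big[\Big(\sum_{t\text{ of class }r}G_tf\Big)^2\Big],
\qquad \sum_t\E[(G_tf)^2]=\mathcal V(f).
\end{equation}

\begin{lemma}\label{lem:weyl}
For the Weyl sequence, $\E[S(f)^2]=\mathcal V(f)$. For $1<p\le2$ and $g\in L^2$ with Fourier coefficients $\hat g$,
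\[
\E|S(f)|\le\mathcal V(f-g)^{1/2}+C_pLn^{1-1/p}\|\hat g\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
Different classes are independent, and inputs in the same class are pairwise independent. The first claim follows from \eqref{stage}. It remains to bound $\E|S(g)|$.

The windows $\mathbf u_i$ with $i$ in one class have the form $\Delta+bz$, $0\le b<N$, where $N\le n$ and $\Delta,z$ are independent and uniform on the $sL$-dimensional torus. Let $S'$ be their contribution to $S(g)$. Let $K(x)$ be the modulus of the geometric sum of length $N$ and frequency $x$, so that $K(x)\le\min\{N,1/(2|x|)\}$ for $|x|\le1/2$. The identity of Parseval, Jensen's inequality and $p\le2$ give
\[
\E\big[|S'|^p\mid z\big]\le\Big(\sum_{\xi\ne0}|\hat g(\xi)|^2K(\xi\cdot z)^2\Big)^{p/2}
\le\sum_{\xi\ne0}|\hat g(\xi)|^pK(\xi\cdot z)^p .
\]
For $\xi\ne0$, the variable $\xi\cdot z$ is uniform modulo one, so $\E[K(\xi\cdot z)^p]\le C_pN^{p-1}$. Take $p$th roots and sum over the $2L$ classes.
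\end{proof}

The Fourier coefficients of the indicator of an interval are at most $1/(3|\xi|)$ in modulus for $\xi\neq0$, so their $\ell^{4/3}$ norm is at most $3$. For a box $A$ that constrains only the last $T$ inputs, this gives
\begin{equation}\label{box}
\|\hat{\mathbf 1}_A\|_{\ell^{4/3}}\le3^{sT}.
\end{equation}
Finally, $|\tilde e_n|>x$ requires three of the five errors to exceed $x$ in modulus. This has probability at most $10(\E|e_n|/x)^3$, and integration gives
\begin{equation}\label{median}
\E[\tilde e_n^2]\le14\,(\E|e_n|)^2 .
\end{equation}

\subsection{Construction of the balanced sequence}\label{sec:bal}
We use the following consequence of \cite[Theorem 1.4]{BDGL}. For any finite family of Euclidean vectors $b_i$ with $\|b_i\|\le1$, a randomised algorithm produces signs $\sigma_i\in\{-1,1\}$ with
\begin{equation}\label{gs}
\E[\sigma_i]=0,\qquad \E\Big[\Big(\sum_i\sigma_i\langle b_i,y\rangle\Big)^2\Big]\le40\|y\|^2\quad\text{for all }y .
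\end{equation}
The first property is ensured by multiplying all signs by one independent fair sign.

\begin{lemma}\label{lem:bal}
Let $\varphi$ be a measurable map from $[0,1)^{sL}$ to the unit ball of a Euclidean space. There is a staged sequence such that, for all $f\in L^2$ and all $g=\langle h,\varphi\rangle$,
\[
\E[S(f)^2]\le C\,\mathcal V(f-g)+CL^3\|h\|^2,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Suppose that the classes below $r$ have been generated, and condition on them. For $t$ of class $r$, the vector $G_t\varphi$ is now a function of $u_t$, with norm at most $2L$.

Give each such $t$ its own $2^J$ independent uniform candidates, where $J=\lceil\log_2n\rceil$. In each of $J$ rounds, pair up the surviving candidates of each position. To the $i$th pair $(u,u')$, belonging to position $t$, attach the vector
\[
b_i=2^{-1/2}\Big(\mathbf e_i,\ \frac{G_t\varphi(u)-G_t\varphi(u')}{4L}\Big),
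\]
where the $\mathbf e_i$ are orthonormal. Apply \eqref{gs} jointly to all pairs of the class. Keep $u$ if $\sigma_i=1$, and keep $u'$ otherwise. The last survivor at position $t$ is $u_t$. This procedure does not involve $f$ or $h$.

Because $\E[\sigma_i]=0$, the average of any integrable function over the survivors at one position is a martingale in the rounds. Hence $u_t$ is conditionally uniform, and the sequence is staged.

Let $B_j$ be the sum, over positions $t$ of class $r$, of the average of $G_tf$ over $2^j$ survivors. Put $V_r=\sum_t\int\{G_t(f-g)\}^2\,du_t$, summed over the same positions. The initial candidates are independent and $2^J\ge n$, so
\[
\E[B_J^2]\le2V_r+8L^2\|h\|^2 .
\]
In the round that starts with $2^j$ survivors per position,
\[
B_{j-1}-B_j=2^{-j}\sum_i\sigma_i\langle b_i,y\rangle,\qquad
y=2^{1/2}\Big(\sum_i c_i\mathbf e_i,\ 4Lh\Big),
\]
where $c_i=G_t(f-g)(u)-G_t(f-g)(u')$. The martingale property gives $\E\sum_ic_i^2\le2^{j+1}V_r$. By \eqref{gs},
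\[
\E[(B_{j-1}-B_j)^2]\le C(2^{-j}V_r+4^{-j}L^2\|h\|^2).
\]
The increments are orthogonal, so $\E[B_0^2]\le C(V_r+L^2\|h\|^2)$. Remove the conditioning, sum over $r$, and use \eqref{stage}.
\end{proof}

We now choose $\varphi$. Let $\mathcal C$ be the set of dyadic cubes of side $2^{-2\ell-2}$ in $[0,1)^s$, and let $R=\lceil3\log_2n/\ell\rceil$. A \emph{reader} consists of:
\begin{itemize}
\item a number $\kappa\le2^{\ell^2}$ of register values;
\item a \emph{table} $\{1,\dots,\kappa\}\times\mathcal C\to\{1,\dots,\kappa,\mathsf{stay},\mathsf{ask}\}$;
\item a list of at most $R$ \emph{instructions}, each comprising $2s$ nonnegative integer \emph{depths} and an \emph{answer} in $\{1,\dots,\kappa,\mathsf{stay}\}$. All the depths in the list sum to at most $L$.
\end{itemize}
The reader processes a window $(u_1,\dots,u_L)$, with the convention $u_0=u_{L+1}=0$. It holds a register, equal to $1$ up to time $0$, and the time $\tau$ of its last move, initially $0$. At each time $t=1,\dots,L+1$ it acts as follows.
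\begin{enumerate}
\item It takes an answer from the table, using the register and the cube containing $u_t$. At $t=L+1$ the answer is always $\mathsf{ask}$.
\item If the answer is $\mathsf{ask}$, it takes the next instruction, halting if there is none. It adds to its \emph{record} the times $t$ and $\tau$, the current register, and the register held just before time $\tau$. For each coordinate of $(u_\tau,u_t)$, it also records the next unrecorded binary digits, as many as the corresponding depth. It then adopts the answer of the instruction.
\item If the answer is a number, that number becomes the register, and $\tau$ becomes $t$.
\end{enumerate}
Windows with equal records form the \emph{cells} of a finite partition.

The following counts will be used repeatedly. The logarithm of the number of tables is at most $2^{\ell^2+O(\ell)}=o(\log n)$. Since $L/R=O(\ell^2)$, the number of lists of depths is at most
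\[
(R+1)\binom{L+2sR}{2sR}=e^{O(R\log\ell)}=n^{o(1)}.
\]
Likewise, $\{0,\dots,L+1\}$ has $n^{o(1)}$ subsets of size at most $R$.

Give the partition of a reader with $\kappa$ register values and $r$ instructions a weight proportional to $(\kappa+1)^{-r}$, normalised so that these weights sum to $1/2$. By the counts above, this weight is at least
\begin{equation}\label{weight}
(\kappa+1)^{-r}n^{-o(1)}.
\end{equation}
Give weight $1/2$ to the \emph{basic partition}, determined by the first $\ell$ digits of each coordinate of the last $\ell$ inputs. For each partition, of weight $p$, and each of its cells $A$, let $\varphi$ have a coordinate $\sqrt p\,\mathbf 1_A$. Then $\|\varphi\|=1$. The \emph{balanced sequence} is the sequence of Lemma~\ref{lem:bal} for this $\varphi$.

If $g=\sum_Ag_A\mathbf 1_A$, where each $A$ is a cell of a partition of weight $p_A$, then $g=\langle h,\varphi\rangle$ with
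\begin{equation}\label{hnorm}
\|h\|^2=\sum_Ag_A^2/p_A .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:zero}}\label{pf1}
\begin{proof}
Let $g$ be a function of the last $T$ inputs. By \eqref{vbound} and Lemma~\ref{lem:red},
\[
n^{-1/2}\mathcal V(f_L-g)^{1/2}\le C\sum_{t>T}t^{3/2}\rho^{t/4}+\sqrt{2T}\,\|f_T-g\|_2 .
\]
In particular $\mathcal V(f_L)=O(n)$. Lemmas~\ref{lem:red} and~\ref{lem:weyl} then give $n\E[e_n^2]=\mathcal V(f_L)/n+o(1)$ for both i.i.d.\ and Weyl inputs.

Given $\epsilon>0$, fix $T$ and then a dyadic step function $g$ so that the right side above is below $\epsilon$. For the Weyl sequence, Lemma~\ref{lem:weyl} and \eqref{box} give
\[
\E|S(f_L)|\le\epsilon\sqrt n+O(Ln^{1/4}).
\]
For large $n$, the function $g$ is constant on the cells of the basic partition, so \eqref{hnorm} gives $\|h\|^2=O(2^{s\ell^2})=n^{o(1)}$. For the balanced sequence, Lemma~\ref{lem:bal} thus gives
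\[
\E[S(f_L)^2]\le C\epsilon^2n+n^{o(1)}.
\]
Since $\epsilon$ is arbitrary, Lemma~\ref{lem:red} and \eqref{median} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{pf2}
Fix $\epsilon>0$. Since $H$ has all moments, truncating $F$ to $[-n^\epsilon,n^\epsilon]$ changes each $f_t$, $t\le L$, by less than any power of $n$ in $L^2$. Truncation also preserves stability. In bounding $S(f_L)$ we may therefore assume that $|F|\le n^\epsilon$.

Run the chain from $x_0$ on a uniform window. Let $j_t$ be the least $j\geq1$ with $(X_{t-1},u_t)\notin N_j$. By (A3), $\Pr(j_t>j\mid u_1,\dots,u_{t-1})\le C2^{-aj}$. Conditioning successively gives, for $0<\gamma<a$, $l\ge0$ and $T\le L$,
\begin{equation}\label{mgf}
\E\Big[2^{\gamma\sum_{t\le T}j_t\mathbf 1\{j_t>l\}}\Big]\le\big(1+C_\gamma2^{-(a-\gamma)l}\big)^T .
\end{equation}

\begin{proof}[Proof of part 2]
We approximate $f_L$ by a combination of cells of readers that share one table. Let $D\le\log_2n$ be a positive integer, to be chosen at the end.

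\emph{The table.} Identify the register values with the points of $(2^{-\ell-1}\Z\cap[0,1])^k$, with value $1$ assigned to a point nearest to $\theta(x_0)$. Then $\kappa+1\le2^{k(\ell+2)}\le2^{\ell^2}$. We keep the register within $2^{-\ell-1}$ of $\theta(X_t)$, and we ensure that $X_t=X_\tau$.

Consider a register value $z$ and a cube $I\in\mathcal C$. Suppose that the set
\[
\{(x,u):|\theta(x)-z|\le2^{-\ell-1},\ u\in I\}
\]
contains an $\ell$-stable pair, and fix one. The whole set lies in the neighbourhood on which that pair is stable. In case (a), let the entry be $\mathsf{stay}$. In case (b), $\theta\circ y$ varies by at most $2^{-\ell-2}$ on $I$, and we let the entry be a grid point within $2^{-\ell-1}$ of all its values. If there is no such pair, let the entry be $\mathsf{ask}$. As long as the register is accurate, an ask at time $t\le L$ implies $j_t>\ell$.

\emph{The instructions.} We choose them one at a time, as functions of the record. Suppose that the reader asks at time $t$. For $j\ge\ell$, let $B_j$ be the set of windows that give the same record as the present one, when all depths of the new instruction equal $2j+2$. For $t\le L$, choose the least $j>\ell$ such that $(X_{t-1},u_t)$ is $j$-stable for some window in $B_j$. Fix such a window, depending only on the record. The present window belongs to every $B_j$, so the chosen $j$ is at most $j_t$.

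We show by induction over the asks that, for every $j\geq\ell$,
\begin{equation}\label{osc}
\theta(X_{t-1})\text{ and }F(X_{t-1})\text{ vary by at most }2^{-j}\text{ on }B_j .
\end{equation}
Given \eqref{osc}, for the chosen $j$ all pairs $(X_{t-1},u_t)$ arising from $B_j$ lie in the neighbourhood of the fixed stable pair. In case (a), we answer $\mathsf{stay}$. In case (b), $X_t=y(u_t)$ throughout $B_j$, where $\theta\circ y$ and $F\circ y$ are $2^j$-Lipschitz on the recorded cube of $u_t$. This cube has side $2^{-2j-2}$, so we can answer with a grid point within $2^{-\ell-1}$ of all values of $\theta(X_t)$. The register therefore remains accurate.

To verify \eqref{osc}, recall that $X_{t-1}=X_\tau$ and that $\tau$ is recorded. There are three cases.
\begin{itemize}
\item If $\tau=0$, the state is $x_0$.
\item If the reader asked at time $\tau$ and chose the level $j'$, then $X_\tau=y(u_\tau)$ with the same $y$ throughout $B_j$. The Lipschitz constants are at most $2^{j'}$, and at least $2j'+2j+4$ digits of each coordinate of $u_\tau$ are now recorded.
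\item Otherwise, the recorded earlier register and digits identify the table entry used at time $\tau$, and hence its map $y$. The variation is at most $2^\ell2^{-2j-2}\le2^{-j}$.
\end{itemize}
This proves \eqref{osc}.

Let $D'$ be the sum of the levels chosen up to time $L$. If $D'\le D$, give a final instruction at time $L+1$, with $j=D-D'+\ell$. It has depths $2j+2$ for $u_\tau$, depths zero for $u_{L+1}$, and answer $\mathsf{stay}$. There are then at most $D/\ell+1\le R$ instructions, and their depths sum to at most
\begin{equation}\label{digits}
2s(2D'+2D/\ell)+s\{2(D-D'+\ell)+2\}\le4sD+o(\log n)\le L .
\end{equation}
The table and these instructions thus form a reader. Call its cell containing the window a \emph{leaf}.

Every window in a leaf leads to the same choices, because a record at level $j$ determines the records at smaller levels. Distinct leaves are therefore disjoint, and they cover $\{D'\le D\}$. By \eqref{osc}, $f_L$ varies by at most $2^{D'-D}$ on a leaf.

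\emph{The approximation.} On each leaf, let $g$ equal one of the values of $f_L$ there, and let $g=0$ elsewhere. We have $D'\le\sum_tj_t\mathbf 1\{j_t>\ell\}$ and $L2^{-(a-\gamma)\ell}=o(\log n)$. Hence \eqref{mgf} gives
\begin{equation}\label{approx}
\|f_L-g\|_2^2\le n^{2\epsilon}\,\E\big[2^{\gamma(D'-D)}\big]\le n^{2\epsilon+o(1)}2^{-\gamma D}.
\end{equation}

\emph{The number of leaves.} A leaf is determined by the following data:
\begin{itemize}
\item the list of depths, the set of ask times and the set of recorded values of $\tau$, for which there are $n^{o(1)}$ choices;
\item the recorded registers held just before the times $\tau$, for which there are at most $\kappa^{D/\ell+1}\le2^{kD}n^{o(1)}$ choices;
\item the recorded digits, for which there are at most $2^{4sD}n^{o(1)}$ choices, by \eqref{digits}.
\end{itemize}
Indeed, the value of $\tau$ at an ask time $t$ is the largest recorded value below $t$. The current registers and the answers can then be reconstructed in order, from the table and from our rule for choosing instructions.

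By \eqref{weight}, the partition of each leaf has weight at least $2^{-kD}n^{-o(1)}$. So \eqref{hnorm} gives $\|h\|^2\le n^{2\epsilon+o(1)}2^{(4s+2k)D}$. Lemma~\ref{lem:bal}, \eqref{vbound} and \eqref{approx} now yield
\[
\E[S(f_L)^2]\le n^{2\epsilon+o(1)}\big(n2^{-\gamma D}+2^{(4s+2k)D}\big).
\]
Take $D=\lfloor\log_2n/(4s+2k+1)\rfloor$. Since $\gamma<1$, the bracket is $O(n^{1-\gamma/(4s+2k+1)})$. Choose $\gamma$ close to $a$ and $\epsilon$ small, and apply Lemma~\ref{lem:red}.
\end{proof}

\begin{proof}[Proof of part 1]
Apply the same choice of instructions to $f_T$, with $\ell$ replaced by $0$ and with a table that always asks. The register is never used, so $\theta$ need not be bounded, and we do not limit the number of instructions. Every move is now prescribed by an instruction. Each leaf is therefore specified by leading digits alone, and is a dyadic box.

A leaf records at most $8sD+2s$ digits. The leaves are disjoint, so there are at most $2^{8sD+2s}$ of them. Take $\gamma=a/2$ and $D=C_1T$, where $C_1$ is a large integer. The first inequality of \eqref{approx}, together with \eqref{mgf} for $l=0$ and \eqref{box}, gives a function $g$ with
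\[
\|f_T-g\|_2^2\le n^{2\epsilon}2^{-T},\qquad \|\hat g\|_{\ell^{4/3}}\le n^\epsilon C_2^T .
\]
Here $C_1$ and $C_2>1$ do not depend on $\epsilon$. Let $T=\lfloor\log n/(8\log C_2)\rfloor$. Lemmas~\ref{lem:red} and~\ref{lem:weyl} and \eqref{vbound} give
\[
\E|S(f_L)|\le C\sqrt{Ln}\,\big(T\rho^{T/4}+n^\epsilon2^{-T/2}\big)+CLn^{3/8+\epsilon}.
\]
For small $\epsilon$, this is $O(n^{(1-\delta)/2})$ for some $\delta>0$. Lemma~\ref{lem:red} and \eqref{median} conclude the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{pf3}
\begin{proof}
Include $0$ and $1$ among the thresholds, and let the register hold the state itself. The table asks if the closure of some side of the input cube contains a threshold. Otherwise it returns the next state.

At an ask time $t\le L$, record each coordinate of $u_t$ up to the first depth at which its closed dyadic interval contains no threshold. Record no further digits of $u_\tau$. These digits and the current register determine the next state, which we give as the answer. The final instruction has all depths zero, and its record contains $X_L$.

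Let $j_t$ be the largest of the $s$ depths just described. Then $\Pr(j_t>j)\le C2^{-j}$, independently over $t$, and an ask occurs exactly when $j_t>2\ell+2$. The sum $D'$ of the $j_t$ over ask times therefore satisfies
\[
\E[2^{D'/2}]\le(1+C2^{-\ell})^L=n^{o(1)}.
\]
On $\{D'\le2\log_2n\}$ the instructions form a reader, and we obtain disjoint leaves as before. The function $f_L$ is constant on each leaf. Put $g=f_L$ on the leaves and $g=0$ elsewhere. By Markov's inequality, $\|f_L-g\|_2^2\le n^{-1+o(1)}$.

Each recorded interval is one half of a dyadic interval whose closure contains a threshold. Given its depth, it thus has a bounded number of possible positions. Since $\kappa$ is fixed, there are $n^{o(1)}C^R=n^{o(1)}$ leaves, and each has weight $n^{-o(1)}$ by \eqref{weight}. Hence $\|h\|^2\le n^{o(1)}$. Lemma~\ref{lem:bal} and \eqref{vbound} give $\E[S(f_L)^2]\le n^{o(1)}$, and Lemma~\ref{lem:red} gives the result.
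\end{proof}

\subsection{Proof of Proposition~\ref{prop:lim}}\label{pf4}
\begin{proof}
In part 1, $F(X_t)=F(x_0+u_1+\dots+u_t)F(tc)$. For fixed inputs, these are orthonormal functions of $c\in[0,1)$. Hence $\int_0^1\E|e_n|^2\,dc=1/n$.

In part 2, every proposal is accepted, so $\mu_n$ is a randomised quadrature rule with $n$ nodes. By Bakhvalov's lower bound, every such rule has worst-case root mean squared error at least a constant times $n^{-1/2-1/d}$ on the unit ball of $C^1$; see \cite[Section 2.2]{Nov}.

In part 3, $n\mu_n$ is an integer, and the distance from $n\E_\pi[F]$ to $\Z$ does not tend to zero.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:im}}\label{pf5}
\begin{proof}
If $Uw^\star\le w(Q(v))$, every state accepts the proposal. This event has probability $1/w^\star$, which gives (A1). Assumption (A2) holds with $H=|F(x_0)|+|F\circ Q|$. This proves part 1.

For part 2, we may restrict the state space to $\{w>0\}$. Integrating the gradient bound from the centre of the cube gives $|F(Q(v))|=O(\partial(v)^{-\epsilon})$ for every $\epsilon>0$. Hence $H$ has all moments.

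Put $\Lambda(u)=\log w(Q(v))-\log U$, so that $x$ accepts if and only if $\Lambda(u)\ge\log w(x)$. Given $v$, the variable $\Lambda$ has density at most one. Its distribution function $\Psi$ is therefore $1$-Lipschitz. We take $\theta=\Psi\circ\log w$, with values in $[0,1]$.

Fix $x$ and $h=2^{-j}$. If $|\theta(x')-\theta(x)|\le h$, then $\log w(x')$ lies in the interval $I=\{c:|\Psi(c)-\theta(x)|\le h\}$, and $\P\!r(\Lambda\in I)\le2h$.

Suppose that $\partial(v)\ge2h$ and $U\ge4h$. Within distance $h$ of $v$, the functions $\log w\circ Q$, $\theta\circ Q$ and $F\circ Q$ are Lipschitz with constant $K(v)=C\partial(v)^{-1-\epsilon}$. Within distance $h$ of $u$, the value of $\Lambda$ changes by at most $h\{K(v)+2/U\}$. So $(x,u)$ is $j$-stable unless $hK(v)>1$, or $\Lambda(u)\in I$, or some finite endpoint $c$ of $I$ satisfies
\[
|\Lambda(u)-c|\le2hK(v)\qquad\text{or}\qquad|\Lambda(u)-c|\le4h/U .
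\]
Given $v$, the first of these two events has probability at most $4hK(v)$. The second implies $|U-w(Q(v))e^{-c}|\le8h$, and so has probability at most $16h$. The total exceptional measure is therefore at most
\[
Ch+C\,\E[\min\{1,hK(v)\}]\le C_\epsilon h^{1/(1+\epsilon)},
\]
uniformly in $x$. Thus (A3) holds for every $a<1$, with $s=d+1$ and $k=1$.
\end{proof}

For the example following the corollary, let $A=[0,1/2)$. Almost surely,
\[
f_L=F(x_0)\prod_{t=1}^L\mathbf 1_{A^c}(v_t)+\sum_{t=1}^L(F\mathbf 1_A)(v_t)\prod_{t'>t}\mathbf 1_{A^c}(v_{t'}).
\]
The Fourier coefficients of $F\mathbf 1_A$ are in $\ell^{3/2}$, by bounded variation. Those of $\mathbf 1_{A^c}$ have modulus $1/2$ at zero, less than $0.3184/|\xi|$ at odd $\xi$, and zero elsewhere. The sum of their $3/2$ powers is less than $0.97$. Summing a geometric series shows that $\|\hat f_L\|_{\ell^{3/2}}$ is bounded in $L$. Lemma~\ref{lem:weyl}, with $g=f_L$ and $p=3/2$, gives the stated rate.

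\subsection{Proof of Corollary~\ref{cor:mh}}\label{pf6}
\begin{proof}
\emph{Merging.} Let $\mathcal K=\{V\le4b/(1-\lambda)\}$, and let $M$ exceed the diameter of $m(\mathcal K)$. With probability at least some $c>0$, all of the following occur:
\begin{itemize}
\item all $x\in\mathcal K$ have the same $A$ in \eqref{gen};
\item $A+Z$ lies in a fixed ball inside $\X$;
\item the $E_i$ are so large that $Y=A+Z$ for all $x\in\mathcal K$;
\item $U$ is so small that all $x\in\mathcal K$ accept.
\end{itemize}
Thus two copies in $\mathcal K$ merge in one step with probability at least $c$.

For two copies with common inputs, put $\bar V=V(x)+V(x')$ and $\beta=c/(4b)$. Consider the function $(1+\beta\bar V)\mathbf 1\{x\ne x'\}$. On $\mathcal K^2$, its expectation after one step is at most $1-c/2+\beta\lambda\bar V$. Off $\mathcal K^2$, it is at most $1+\beta(1+\lambda)\bar V/2$. Since $\bar V\ge2$, the function contracts in expectation by a fixed factor below one. Starting the second copy one step later gives the merging bound in (A1), and starting it from $\pi$ gives convergence in total variation. This proves part 1.

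\emph{Moments.} In part 2, (A2) holds with $H=|F(x_0)|+C\max_iW_i$, which has all moments. In part 3, $F$ is bounded.

\emph{Stability of the proposal.} Take $\theta(x)=x$, rescaled into $[0,1]^d$ in part 3. Fix $x$ and a large $j$, and put $\eta=2^{-j/4}$. We perturb $(x,u)$ by $O(\eta^4)$, and we may exclude sets of inputs of measure $O(\eta)$. All constants below are uniform in $x$.

First exclude the inputs that have a coordinate within $\eta$ of $0$ or $1$. Near the remaining inputs, $Z_i$, $E_i$ and $\log U$ are $C\eta^{-1}$-Lipschitz. Moreover,
\[
2\sqrt\eta\le W_i\le C\sqrt{\log(1/\eta)},
\]
and $W_i$ is $C\eta^{-3/2}$-Lipschitz. Next exclude the inputs for which $m_i(x)/M-v_i$ is within $\eta$ of a half-integer. The integer that defines $A_i$ is then unchanged by the perturbation.

The integer that defines $Y_i$ is the one nearest to $t_i=(m_i(x)-A_i-Z_i)/W_i$. Since $|m_i(x)-A_i|\le M/2$, we have $|t_i|\le C\eta^{-1/2}$. The perturbation therefore changes $t_i$ by at most $C\eta^{-5/2}\eta^4<\eta$. Given $(v_i,W_i)$, the variable $t_i$ is uniform modulo one. After a further exclusion of measure $O(\eta)$, this integer is also unchanged.

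Throughout the neighbourhood, the proposal is now a function $y(u')$ that does not depend on $x'$. It is $C\eta^{-2}$-Lipschitz, and it varies by at most $C\eta^2$. In particular, $\theta\circ y$ and $F\circ y$ are $2^j$-Lipschitz.

\emph{Stability of the decision.} In part 3, exclude the event that $Y$ is within $\eta$ of the boundary of $\X$. It has probability $O(\eta)$, because $\X$ is bounded and convex. If $Y\notin\X$, all perturbed proposals are rejected. If $Y\in\X$, we use that the log Hastings ratio is Lipschitz on $\X^2$. The decision is then unchanged unless $\log U$ lies within $C\eta^2$ of that ratio, which has probability $O(\eta^2)$.

In part 2, let $\Gamma=1+\|\nabla\log\pi(x)\|$ and $\Lambda=\log\pi(Y)-\log\pi(x)-\log U$. We have $\|Y-x\|\le C\sqrt{\log(1/\eta)}$, so the perturbation changes $\Lambda$ by at most $C\Gamma\eta^{3/2}$. It remains to bound the probability that $|\Lambda|\le C\Gamma\eta^{3/2}$.
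\begin{itemize}
\item If $\Gamma\le\eta^{-1/2}$, conditioning on $Y$ gives the bound $O(\eta)$.
\item If $\Gamma>\eta^{-1/2}$, the derivative of $\log\pi$ in the direction of $\nabla\log\pi(x)$ is at least $\Gamma/2$ on the ball of radius $C\sqrt{\log(1/\eta)}$ about $x$. Condition on $U$ and on the orthogonal components of the Gaussian vector $Y-x$. The remaining component must then lie in an interval of length $O(\eta^{3/2})$.
\end{itemize}

Hence (A3) holds with $a=1/4$ in both parts. In part 3, $s=3d+1$ and $k=d$, so
\[
\frac{a}{4s+2k+1}=\frac1{56d+20}>\frac1{80d}.\qedhere
\]
\end{proof}

\end{document}
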